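# Finite local cohomology of generic sections of face rings, by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Novik and Swartz proved that a face ring modulo $m$ generic linear forms has finite local cohomology if and only if every face of dimension at least $m$ is nonsingular. We give a short direct proof. At each point of the section other than the origin, the linear forms merely eliminate $m$ free variables, so the local ring can be read off from a link. The proof works over any field, under an explicit genericity condition.

## 1. The theorem and its history

Let $k$ be a field, $S=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Let $\Delta$ be a simplicial complex on $[n]$ of dimension $d-1$, with face ring $R=k[\Delta]=S/I_\Delta$. We do not assume that $\Delta$ is pure, or that every element of $[n]$ is a vertex. Simplicial cohomology has coefficients in $k$.

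A face $F$ is *nonsingular* if $\tilde H^j(\operatorname{lk}F)=0$ for all $j<d-1-|F|$. The *singularity dimension* of $\Delta$ is the largest dimension of a singular face, or $-\infty$ if there is none. A graded quotient $A$ of $S$ has *finite local cohomology* if $\dim_k H^i_{\mathfrak m}(A)<\infty$ for all $i<\dim A$.

Let $\Theta=(\theta_1,\dots,\theta_m)$ be linear forms, where $m\ge0$, and let $v_i\in k^m$ be the vector of coefficients of $x_i$ in these forms. Our only genericity assumption is the following.

> **(G)** For every face $F$ with $|F|\le m$, the vectors $v_i$ $(i\in F)$ are linearly independent.

Over an infinite field, (G) defines a nonempty Zariski open set: take $v_i=(1,t_i,\dots,t_i^{m-1})$ with distinct $t_i$. It holds in particular when all square submatrices of the coefficient matrix are nonsingular, which is part of the meaning of "generic" in [MNS, §5].

**Theorem 1.** *Assume* (G), *and put $A=R/(\Theta)$. Then $A$ has finite local cohomology if and only if the singularity dimension of $\Delta$ is less than $m$, that is, if and only if every face with more than $m$ vertices is nonsingular.*

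### Previous results

The case $m=0$ goes back to Schenzel [Sch], following Reisner [Re] and Hochster. For generic forms over an infinite field, Novik and Swartz [NS] proved the theorem for pure complexes. Miller, Novik and Swartz [MNS, Theorem 2.3] proved it for all complexes. I know of two proofs.

1. The first, in [NS] and [MNS, §5], starts from Gräbe's description [Gr] of the module $H^i_{\mathfrak m}(R)$. It computes the common kernel of the $\theta_p$ on this module by two inductions. It then passes to $A$ by a third induction, using prime avoidance and long exact sequences.

2. The second, in [MNS, §§6–7], introduces Cohen–Macaulayness in a fixed codimension for complexes, modules and sheaves, and characterizes it by dimensions of Ext sheaves. It then proves a Bertini theorem and its converse for this property, and applies them $m$ times. Each form must avoid the non-maximal associated primes of the Ext modules of the preceding quotient.

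### What is new

Both earlier proofs follow cohomology modules through successive hyperplane sections. The proof in §3 avoids this: it writes down the local rings of $A$ by one change of variables. It uses no induction, exact sequence, prime avoidance or Bertini theorem, and it gives both implications at once. It also shows that the explicit condition (G) suffices, over any field.

The ingredients are classical. Localizing a face ring to obtain a link is standard, and is also used in [MNS, §6]. Eliminating the variables of a face is the idea behind the cone lemma of stress theory [Lee]. For $m=d$, condition (G) is the Kind–Kleinschmidt criterion for a system of parameters [KK]. The new observation is that under (G) the elimination removes *all* the equations at *every* nonzero point of the section, and that this already proves the theorem.

The proof of Theorem 1 is complete at the end of §3. The appendix, which that proof does not use, recovers under (G) the degree bounds and the enumerative formula that accompany the theorem in [MNS].

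## 2. Two textbook facts

Neither fact involves linear sections. The depth of a graded ring means its depth at the graded maximal ideal, which is the index of its first nonzero local cohomology module.

**Hochster's formula** ([St, Theorem II.4.1], [BH, Theorem 5.3.8]). For a complex $\Gamma$ and a multidegree $u$,
$$
H^i_{\mathfrak m}(k[\Gamma])_u\cong
\begin{cases}
\tilde H^{i-|G|-1}(\operatorname{lk}_\Gamma G)&\text{if } u\le 0\text{ and } G=\operatorname{supp}u\in\Gamma,\\
0&\text{otherwise.}
\end{cases}
$$

Take $\Gamma=\operatorname{lk}F$, so that $\operatorname{lk}_\Gamma G=\operatorname{lk}_\Delta(F\cup G)$. The inequality $i<d-|F|$ is the same as $i-|G|-1<d-1-|F\cup G|$. Hence
$$
\operatorname{depth}k[\operatorname{lk}F]\ge d-|F|
\iff \text{every face containing } F \text{ is nonsingular.}\tag{1}
$$

**The local criterion for finiteness** (a case of Grothendieck's finiteness theorem; see also [CST]). For a graded quotient $A$ of $S$ and an integer $e$,
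$$
\dim_kH^i_{\mathfrak m}(A)<\infty\ \text{ for all } i<e
\iff
\operatorname{depth}A_{\mathfrak p}\ge e\ \text{ for all maximal ideals } \mathfrak p\ne\mathfrak m\text{ of }A.\tag{2}
$$

We recall the reason. By local duality [BH, §§3.5–3.6], $H^i_{\mathfrak m}(A)$ is finite-dimensional if and only if $\operatorname{Ext}_S^{n-i}(A,S)$ is. This finitely generated graded $A$-module is finite-dimensional if and only if it vanishes at every maximal ideal $\mathfrak p\neq\mathfrak m$. Finally, $S_{\mathfrak p}$ is regular of dimension $n$, so the least $i$ with $\operatorname{Ext}_S^{n-i}(A,S)_{\mathfrak p}\ne0$ is $\operatorname{depth}A_{\mathfrak p}$.

## 3. Proof of Theorem 1

Extending the field changes neither (G) nor either side of the equivalence, so assume that $k$ is algebraically closed.

**The points.** The maximal ideals of $A$ are the points of
$$
X=\Big\{a\in k^n:\ \operatorname{supp}a\in\Delta,\ \ \sum_i a_iv_i=0\Big\}.
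$$
By (G), the points of $X$ supported inside a face $G$ form a vector space of dimension $\max(|G|-m,0)$. Thus $\dim A=\max(d-m,0)$, and
$$
\text{a face } G \text{ contains the support of a nonzero point of } X\iff |G|>m.\tag{3}
$$

**The local rings.** Let $0\ne a\in X$, and put $F=\operatorname{supp}a$. Let $L=k[\operatorname{lk}F]$, a quotient of $k[x_j:j\notin F]$. The variables $x_i$ with $i\in F$ are units at $a$. Deleting them from the monomials of $I_\Delta$ gives the monomials of $I_{\operatorname{lk}F}$. So $R$ has the same local ring at $a$ as the polynomial ring
$$
P=L[x_i:i\in F].
$$

By (3) we may choose $B\subset F$ with $|B|=m$. By (G) the matrix $(v_i)_{i\in B}$ is invertible. Hence $\theta_1,\dots,\theta_m$, together with $y_i=x_i-a_i$ for $i\in F\setminus B$, form another system of variables for $P$ over $L$:
$$
P=L[\theta_1,\dots,\theta_m,\ y_i:i\in F\setminus B].\tag{4}
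$$
Therefore $P/(\Theta)=L[y_i:i\in F\setminus B]$. The $y_i$ and the variables of $L$ all vanish at $a$, so $A_a$ is the localization of this ring at its graded maximal ideal. In particular,
$$
\operatorname{depth}A_a=\operatorname{depth}k[\operatorname{lk}F]+|F|-m.\tag{5}
$$

**Conclusion.** By (2), $A$ has finite local cohomology if and only if $\operatorname{depth}A_a\ge d-m$ for every nonzero $a\in X$. By (5) and (1), this says that every face containing the support of a nonzero point of $X$ is nonsingular. By (3), these are exactly the faces with more than $m$ vertices. ∎

**Remark.** Condition (G) cannot be replaced by the assumption that $\Theta$ is part of a system of parameters, or even a regular sequence. Let $\Delta$ have facets $123$ and $145$; its singularity dimension is $0$. The form $\theta=x_2+x_3+x_4+x_5$ is a nonzerodivisor on $R$, but $v_1=0$. We have $R/(\theta)=Q[x_1]$, where $Q=k[\operatorname{lk}\{1\}]/(\theta)$ has the nonzero socle element $x_2+x_3$. So this two-dimensional ring has depth $1$ at $(1,0,0,0,0)$. By (2), it does not have finite local cohomology.

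## Appendix. Degree bounds and the enumerative formula

The introduction of [MNS] also states that the finite local cohomology modules in Theorem 1 lie in degrees $0,\dots,m$. In addition, [MNS, Theorem 5.3] describes the negative degrees of $H^\ell_{\mathfrak m}(A)$ for every $\Delta$. We prove both statements under (G) alone.

Write $N(-t)_j=N_{j-t}$, and write $H_t(\Theta;N)$ for Koszul homology.

**Theorem 2.** *Assume* (G), *and let $\ell\ge0$.*

(a) *$H^\ell_{\mathfrak m}(A)_j=0$ for $j>m$.*

(b) *There is a map of graded $S$-modules*
$$
H^\ell_{\mathfrak m}(A)\longrightarrow\big(0:_{H^{\ell+m}_{\mathfrak m}(R)}\Theta\big)(-m)
$$
*that is bijective in negative degrees. For $i\geq1$,*
$$
\dim_kH^\ell_{\mathfrak m}(A)_{-i}=\sum_{F\in\Delta,\ |F|>m}\binom{i-1}{|F|-m-1}\dim_k\tilde H^{\ell+m-|F|-1}(\operatorname{lk}F).
$$

*In particular, if the singularity dimension is less than $m$ and $\ell<d-m$, then $H^\ell_{\mathfrak m}(A)$ is concentrated in degrees $0,\dots,m$.*

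The use of a Koszul double complex is suggested in [MNS, Remark 8.7]. The filtration in Step 3 below is a dual form of Yanagawa's filtration of a squarefree module [Ya].

*Proof.* **Step 1: a spectral sequence.** Over $\bar k$, the module $H_t(\Theta;R)$ is supported on $X$. By (4), $\Theta$ is a regular sequence at each nonzero point of $X$. So $H_t(\Theta;R)$ has finite length for $t>0$, over $\bar k$ and hence over $k$.

Let $D$ be the total complex of $C^\bullet\otimes_S K_\bullet\otimes_S R$. Here $C^\bullet$ is the Čech complex on $x_1,\dots,x_n$, $K_\bullet$ is the Koszul complex on $\Theta$, and $C^p\otimes K_t\otimes R$ has cohomological degree $p-t$.

One spectral sequence of $D$ has $E_2$ terms $H^p_{\mathfrak m}(H_t(\Theta;R))$, which vanish unless $p=0$ or $t=0$. Its differentials raise both $p$ and $t$, so they are zero. Thus $H^\ell(D)=H^\ell_{\mathfrak m}(A)$ for $\ell\ge0$. For $t>0$ we get $H^{-t}(D)=H_t(\Theta;R)$, which vanishes in negative degrees.

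The other spectral sequence is
$$
H_t(\Theta;H^p_{\mathfrak m}(R))\ \Longrightarrow\ H^{p-t}(D).\tag{6}
$$
By Hochster's formula, $H^p_{\mathfrak m}(R)$ lies in degrees $\le0$. Since $K_t=S(-t)^{\binom mt}$, the left side of (6) lies in degrees $\le m$. This proves (a).

**Step 2: a simplex.** For $F\in\Delta$, put $k[F]=S/(x_j:j\notin F)$. Its only nonzero local cohomology module is $E_F=H^{|F|}_{\mathfrak m}(k[F])$. This has as a basis the monomials $x^u$ with $u\le0$ and $\operatorname{supp}u=F$.

Apply Step 1 to the full simplex on $F$, which also satisfies (G). Only $p=|F|$ occurs in (6), so for $i\ge1$,
$$
H_t(\Theta;E_F)_{-i}\cong H^{|F|-t}_{\mathfrak m}\big(k[F]/(\Theta)\big)_{-i},
$$
where local cohomology of negative index is zero. By (G), $k[F]/(\Theta)$ is a polynomial ring in $\max(|F|-m,0)$ variables. Hence
$$
\dim_kH_t(\Theta;E_F)_{-i}=
\begin{cases}\binom{i-1}{|F|-m-1}&\text{if } t=m\text{ and }|F|>m,\\ 0&\text{otherwise.}\end{cases}\tag{7}
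$$

**Step 3: the general case.** Put $N=H^p_{\mathfrak m}(R)$. All its multidegrees are $\le0$, so the spaces
$$
W_s=\bigoplus_{|\operatorname{supp}u|\le s}N_u
$$
form a finite filtration of $N$ by submodules.

If $u_j\le-2$, then $x_j:N_u\to N_{u+e_j}$ is bijective, because this holds on each summand of $C^\bullet\otimes R$. Indeed, either $x_j$ is inverted in that summand, or both graded pieces are zero. Together with Hochster's formula, this gives an isomorphism of graded modules
$$
W_s/W_{s-1}\cong\bigoplus_{F\in\Delta,\ |F|=s}E_F\otimes_k\tilde H^{p-s-1}(\operatorname{lk}F).
$$

Fix $i\ge1$. By (7) and the long exact sequences of Koszul homology, $H_t(\Theta;N)_{-i}=0$ for $t\ne m$, and
$$
\dim_kH_m(\Theta;N)_{-i}=\sum_{F\in\Delta,\ |F|>m}\binom{i-1}{|F|-m-1}\dim_k\tilde H^{p-|F|-1}(\operatorname{lk}F).
$$
So in negative degrees only $t=m$ occurs in (6). The edge map
$$
H^\ell_{\mathfrak m}(A)=H^\ell(D)\longrightarrow H_m(\Theta;H^{\ell+m}_{\mathfrak m}(R))
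$$
is therefore bijective in those degrees. Since $H_m(\Theta;N)=(0:_N\Theta)(-m)$, this proves (b).

Finally, if $\ell<d-m$, then $\ell+m-|F|-1<d-1-|F|$, so nonsingular faces contribute nothing to the sum in (b). Together with (a), this gives the last assertion. ∎

## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[CST] N. T. Cuong, P. Schenzel and N. V. Trung, *Verallgemeinerte Cohen–Macaulay-Moduln*, Math. Nachr. 85 (1978), 57–73.

[Gr] H.-G. Gräbe, *The canonical module of a Stanley–Reisner ring*, J. Algebra 86 (1984), 272–281.

[KK] B. Kind and P. Kleinschmidt, *Schälbare Cohen–Macaulay-Komplexe und ihre Parametrisierung*, Math. Z. 167 (1979), 173–179.

[Lee] C. W. Lee, *P.L.-spheres, convex polytopes, and stress*, Discrete Comput. Geom. 15 (1996), 389–421.

[MNS] E. Miller, I. Novik and E. Swartz, *Face rings of simplicial complexes with singularities*, Math. Ann. 351 (2011), 857–875. Numbering refers to the January 2010 version, arXiv:1001.2812.

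[NS] I. Novik and E. Swartz, *Face rings of complexes with singularities*, arXiv:0908.1433.

[Re] G. Reisner, *Cohen–Macaulay quotients of polynomial rings*, Adv. Math. 21 (1976), 30–49.

[Sch] P. Schenzel, *On the number of faces of simplicial complexes and the purity of Frobenius*, Math. Z. 178 (1981), 125–142.

[St] R. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.

[Ya] K. Yanagawa, *Alexander duality for Stanley–Reisner rings and squarefree $\mathbb N^n$-graded modules*, J. Algebra 225 (2000), 630–645.
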